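\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{rmk}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Eps}{\epsilon}
\newcommand{\One}{\boldsymbol 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dr}{\,{\rm d}r}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\em #1}\;}

\begin{document}
\title{Confinement and flocking in aggregation models with alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large time behaviour of swarms that combine attraction, repulsion and alignment, for arbitrary compactly supported data in any dimension. For potentials that are attractive at infinity and grow at least linearly, we prove that the swarm stays in a ball whose radius is independent of time, of the inertia and of the number of individuals, and that it flocks. No convexity or smallness is assumed. The influence function only has to satisfy a slow decay condition, which is sharp in the class of potentials with quadratic growth. For potentials that decay at infinity, such as Morse potentials, the swarm may disperse. We show by a multiscale argument that its velocities still align, provided the inertia is positive and the influence function behaves like $r^{-\beta}$ with $\beta<4/5$. At zero inertia this is false: we construct a solution of the first-order model that does not flock. These results answer a question of Fetecau, Sun and Tan.
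\end{abstract}

\section{Introduction}

In many models of collective motion, individuals repel each other at short range, attract each other at long range, and adjust their velocities to those of the others. The basic question about such a {\em three-zone} model is whether it produces a flock. Does the group stay together, and do its members reach a common velocity? For alignment alone the answer is classical \cite{CS07,HL09,CFRT10}. If the influence function is non-increasing and not integrable, every compactly supported configuration flocks, with bounds that do not depend on the size of the group. Our purpose is to prove results of this kind when all three interactions are present.

Consider $N$ individuals in $\R^d$ with inertia $\Eps$, influence function $\phi$ and even potential $K$:
\begin{equation}\label{eq:particles}
\dot x_i=v_i,\qquad
\Eps\dot v_i=\frac1N\sum_j\phi(|x_i-x_j|)(v_j-v_i)-\frac1N\sum_j\nabla K(x_i-x_j).
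\end{equation}
Large groups are described by the kinetic equation \cite{CCR11}
\begin{equation}\label{eq:kinetic}
\partial_tf+v\cdot\nabla_xf=\frac1\Eps\nabla_v\cdot\Big[\Big(\int\phi(|x-y|)(v-v^*)f(t,{\rm d}y,{\rm d}v^*)+\nabla K*\rho\Big)f\Big],
\end{equation}
where $\rho$ is the spatial marginal of $f$. Fetecau, Sun and Tan \cite{FST16} proved that the limit $\Eps\to0$ leads to the first-order model
\begin{equation}\label{eq:macro}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad
(\phi*\rho)u=\phi*(\rho u)-\nabla K*\rho,\qquad \int\rho u\,{\rm d}x=0 .
\end{equation}
In their simulations $u$ decayed to zero and $\rho$ approached a steady state of the aggregation equation
\begin{equation}\label{eq:agg}
\partial_t\rho=\nabla\cdot(\rho\,\nabla K*\rho).
\end{equation}
They asked whether flocking always occurs. Tadmor's survey \cite{Tad23} describes the large time behaviour of the full three-zone model as mostly open.

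For fixed $N$ and $K\to\infty$, the energy bounds the diameter of the group and flocking follows \cite{CMRT20}; see also \cite{Shv21}. This bound degenerates as $N\to\infty$. At the kinetic level the energy method gives alignment in an integral sense, but no control of the support. Shu and Tadmor obtained a uniform bound for the quadratic potential when $\int^\infty r\phi=\infty$ \cite{ST20}. For general potentials with bounded Hessian that grow at least like $|x|^p$, $1\le p\le2$, they obtained a radius $O(t^{2/(3p-2)})$ \cite{ST21}. Carrillo, Choi, Koo and Tse \cite{CCKT25} treat uniformly convex potentials and the one-dimensional Coulomb--quadratic potential. Ha and Wang \cite{HW26} allow non-convex potentials and non-compact data, but assume $x\cdot\nabla K\ge\nu K\asymp|x|^2$, which excludes repulsion. In these last two works the limiting state is explicit, and the proofs measure the distance to it. For \eqref{eq:agg}, which is \eqref{eq:macro} with $\phi\equiv1$, confinement was proved in \cite{CDFLS12,BCY14}; the second paper needs only $rK'(r)\to\infty$ for radial $K$.

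A general attractive-repulsive potential has many steady states, and no decay rate for the energy is available. The only global information we use is that the dissipation is integrable in time. We work in the frame of the centre of mass, so that alignment means that velocities tend to zero.

The paper is organized as follows. Section \ref{sect:setup} writes the three models as one Lagrangian system. It also shows that alignment {\em in time average} holds for every potential that is bounded below and has bounded gradient, if $\phi(r)\gtrsim(1+r)^{-1}$.

Section \ref{sect:confining} concerns potentials that attract at infinity like $|x|^p$, $p\ge1$. The main result is Theorem \ref{thm:support}, which bounds the support {\em uniformly in $t$, $\Eps$ and $N$}. It applies to every non-increasing $\phi$ with $\int^\infty\phi=\infty$, and to $\phi\asymp(1+r)^{-\beta}$ with $\beta\le\min\{p,2\}$. Theorem \ref{thm:flock} deduces flocking and shows that all limit points are steady states of \eqref{eq:agg}. We use the particle energy of \cite{ST20,ST21}, corrected by the usual hypocoercive cross term. The new point is that each doubling of the radius costs a definite amount of dissipation, and that the sum of these costs diverges.

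Section \ref{sect:decaying} concerns potentials that decay at infinity, a class that includes Morse potentials smoothed at the origin. The swarm may now split into arbitrarily many clusters and a dilute remainder. Theorem \ref{thm:decay} shows that the kinetic energy nevertheless tends to zero when $\Eps>0$ and $\phi\asymp(1+r)^{-\beta}$, $\beta<4/5$. We know of no earlier result of this kind for arbitrary data and general attractive-repulsive forces. The proof follows the internal energy of clusters through a sequence of length scales.

Section \ref{sect:examples} gives three counterexamples. The convergence of velocities cannot be made uniform on the support, even in the first numerical example of \cite{FST16}. Theorem \ref{thm:decay} fails at $\Eps=0$, so \eqref{eq:macro} does {\em not} always flock. Finally, the condition $\int^\infty r\phi=\infty$ cannot be relaxed in Theorem \ref{thm:support} when $p=2$.

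We do not prove that $\rho(t)$ has a single limit. For $0<p<1$, and for decaying potentials with $4/5\le\beta\le1$, we prove alignment only in time average.

\section{Lagrangian formulation and energy balance}\label{sect:setup}

Throughout the paper $K$ is even, $\nabla K$ and $\phi$ are locally Lipschitz, and $0<\phi\le\phi_+$. We write $\br x=1+|x|$.

Individuals are labelled by the points of a probability space $(\Omega,\PP)$. Their positions and velocities are bounded measurable maps $X(t),V(t):\Omega\to\R^d$, and $\|\cdot\|$ is the supremum over {\em all} labels. A prime on a function of the label denotes evaluation at a second, independent label. The average over that label is $\E'$, and $\E$ is the average over all labels that appear. We set $z=X-X'$ and abbreviate $\phi(|z|)$ to $\phi$ inside averages. The system is
\begin{equation}\label{eq:lag}
\dot X=V,\qquad \Eps\dot V=-\E'[\phi\,(V-V')]-\E'\nabla K(z),\qquad \E X=\E V=0 .
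\end{equation}
The choice $\Omega=\{1,\dots,N\}$ gives \eqref{eq:particles}. The choice $(\Omega,\PP)=(\operatorname{supp}f_0,f_0)$ gives the measure solution $f(t)=(X,V)_\#\PP$ of \eqref{eq:kinetic}. For $\Eps=0$ only $X_0$ is prescribed, conditions on $V_0$ are to be ignored, and $\rho(t)=X_\#\PP$ solves \eqref{eq:macro}. We put
\[
\Phi=\E'\phi,\qquad j=\E'[\phi V'],\qquad U(t,x)=\E'K(x-X'),\qquad F=\nabla U(t,X),
\]
so that $\Eps\dot V=j-\Phi V-F$.

The following facts are those of \cite[Sections 2 and 3]{FST16}, in Lagrangian form.

\begin{Proposition}\label{prop:wp}
For $\Eps\ge0$ and bounded centred data, \eqref{eq:lag} has a unique maximal solution, which depends continuously on the data. Suppose $\|X\|\le R$ on $[0,T)$, and let $\eta=\min_{[0,2R]}\phi$. Then $V$ is Lipschitz in $t$ on $[0,T)$,
\[
\|V\|\le\|V_0\|+\eta^{-1}\max_{|x|\le2R}|\nabla K(x)|,
\]
and the solution continues past $T$ if $T<\infty$.
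\end{Proposition}

\begin{proof}
For $\Eps>0$ the system is a locally Lipschitz ODE in the supremum norm, and it preserves $\E X=\E V=0$. Since $\E V=0$,
\begin{equation}\label{eq:M}
\Eps\dot V+\Phi V-\E'[(\phi-\eta)V']=-F .
\end{equation}
When $\Eps=0$, averaging \eqref{eq:M} gives back $\E V=0$. The operator $V\mapsto\Phi^{-1}\E'[(\phi-\eta)V']$ has norm at most $1-\eta/\phi_+$. Hence \eqref{eq:M} determines $V$ as a function of $X$ that is Lipschitz on bounded sets, and we again have an ODE.

Let $M$ be the supremum of $\|V\|$ on $[0,T_1]$, $T_1<T$. By \eqref{eq:M},
\[
\Eps\ddt|V|\le\Phi\,(M-|V|)-\big(\eta M-\sup\|F\|\big).
\]
If $M$ exceeded both $\|V_0\|$ and $\sup\|F\|/\eta$, then $|V|$ would stay below $M$ by a fixed amount, which is absurd. The other claims follow from this bound.
\end{proof}

For $\Eps=0$ we have $V=u(t,X)$ with $u=(j-\nabla U)/\Phi$, where $j$ and $\Phi$ are read as functions of the position. This field is locally Lipschitz. Therefore distinct points stay distinct, and coincident points stay together.

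Exchanging the two labels gives, for any bounded $W:\Omega\to\R^d$,
\begin{equation}\label{eq:sym}
\Eps\,\E[W\cdot\dot V]=-\tfrac12\E[\phi\,(V-V')\cdot(W-W')]-\tfrac12\E[\nabla K(z)\cdot(W-W')].
\end{equation}
With $W=V$ we obtain the energy balance
\begin{equation}\label{eq:energy}
\dot E=-D,\qquad E=\tfrac\Eps2\E|V|^2+P,\qquad P=\tfrac12\E K(z),\qquad D=\tfrac12\E[\phi\,|V-V'|^2].
\end{equation}

\begin{Proposition}[Alignment in time average]\label{prop:mean}
Suppose $K$ is bounded below, $\nabla K$ is bounded and $\phi(r)\ge c\br r^{-1}$. Then for all $\Eps\ge0$ solutions are global, and $T^{-1}\int_0^T\E|V|\dt\to0$ as $T\to\infty$.
\end{Proposition}

\begin{proof}
The vector field grows at most linearly (for $\Eps=0$, by Proposition \ref{prop:wp}), so solutions are global. Since $D$ is integrable, $\int_0^T\sqrt D\dt=o(\sqrt T)$. Let $M=\E\br z$. Both $\dot M$ and $\E|V|$ are at most $\E|V-V'|\le C\sqrt{DM}$. The first bound gives $M(t)=o(t)$, and the second then gives the claim.
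\end{proof}

\section{Uniform bounds and flocking for confining potentials}\label{sect:confining}

In this section we assume that, for some $p\ge1$ and $a,A>0$,
\begin{equation}\label{cond:K}
x\cdot\nabla K(x)\ge a|x|^p-A,\qquad|\nabla K(x)|\le A\br x^{p-1}.
\end{equation}
These conditions place no restriction on the sign or shape of the force at bounded distances. With $\gamma=\min\{p-1,1\}$, we also assume that there is a positive non-increasing function $w$ such that
\begin{equation}\label{cond:phi}
\phi(r)\ge w(r)\br r^{-\gamma},\qquad\int_0^\infty w(r)\dr=\infty .
\end{equation}
A non-increasing $\phi$ with $\int_0^\infty\phi=\infty$ satisfies \eqref{cond:phi} for every $p$, with $w=\phi$. If $p\ge2$ and $\br r\phi(r)$ is eventually non-increasing, \eqref{cond:phi} is equivalent to $\int^\infty r\phi=\infty$.

The divergence in \eqref{cond:phi} is equivalent to $\sum_k2^kw(2^k)=\infty$. It persists if $w$ is replaced by $\min\{w,\br r^{-1}\}$, so we assume $w(r)\le\br r^{-1}$.

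Let $0\le\Eps\le1$ and $\|X_0\|,\|V_0\|\le R_0$. Unless stated otherwise, the constants $c,C$ of this section depend only on $p,a,A,w,\phi_+$ and $R_0$.

\subsection{Uniform bound of the mean speed}

After adding a constant to $K$, we have $c\br x^p\le K(x)\le C\br x^p$. From \eqref{eq:energy}, $\E X=0$ and Jensen's inequality, during the whole lifespan of the solution
\begin{equation}\label{eq:apriori}
\Eps\,\E|V|^2+\E|X|^p+\int_0^tD\le C .
\end{equation}
Writing $x=(x-y)+y$ and using \eqref{cond:K} and Young's inequality, we find
$x\cdot\nabla K(x-y)\ge\frac a2|x-y|^p-C\br y^p$. Averaging in $y$ gives
\begin{equation}\label{eq:U}
c\br x^p\le U(t,x)\le C\br x^p,\qquad x\cdot\nabla U(t,x)\ge c|x|^p-C .
\end{equation}
We fix $R_1\ge1$ such that $x\cdot\nabla U\ge c|x|^p$ for $|x|\ge R_1$.

On a large support, $\phi$ has only a small lower bound $\omega$. The point of the next estimate is that the term which grows with the length of the time interval does not involve $\omega$.

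\begin{Proposition}\label{prop:speed}
Let $R\ge1$, and suppose $\|X\|\le R$ on a bounded time interval $J$. Put $\omega=w(2R)$ and $\Delta=\int_JD\dt$. Then $\E|V|^2\le CR^\gamma D/\omega$ on $J$, and
\begin{equation}\label{eq:speed}
\int_J\E|V|\dt\le C\Big(1+\frac\Delta\omega+\sqrt{|J|\Delta}\Big).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{cond:phi}, $\E[\br z^{-\gamma}|V-V'|^2]\le2D/\omega$. By \eqref{eq:apriori}, $\E'\br z^\gamma\le C\br X^\gamma$. Applying the Cauchy--Schwarz inequality to $V=\E'(V-V')$, we get
\begin{equation}\label{eq:weighted}
\E[\br X^{-\gamma}|V|^2]\le CD/\omega .
\end{equation}
This proves the first claim.

Take a smooth $\kappa$ with $0\le\kappa\le1$, $\kappa=0$ on $[0,R_1]$ and $\kappa=1$ on $[2R_1,\infty)$. Let $B(x)=\kappa(|x|)x/|x|$, and note that $|\nabla B|\le C\br x^{-1}\le C\br x^{-\gamma}$. We have
\[
\Eps\ddt\E[B(X)\cdot V]=\Eps\,\E[V\cdot\nabla B(X)V]-\tfrac12\E[\phi\,(V-V')\cdot(B(X)-B(X'))]-\E[B(X)\cdot F].
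\]
Write $\Theta=\E[\kappa(|X|)|X|^\gamma]$. The first term on the right is at most $CD/\omega$, by \eqref{eq:weighted}. The second is at most $C\sqrt{D\Theta}$. The third is at most $-c\Theta$, because $\gamma\le p-1$. Also $\Eps|\E[B(X)\cdot V]|\le C$ by \eqref{eq:apriori}. Since $\omega\le1$, integration gives
\begin{equation}\label{eq:tail}
\int_J\Theta\dt\le C(1+\Delta/\omega).
\end{equation}

Now $\E|V|\le\E|V-V'|$. The pairs with $|X|,|X'|\le2R_1$ contribute at most $C\sqrt D$. The other pairs contribute at most
\[
2\E\big[\One_{|X|>2R_1}|V-V'|\big]\le\E[\br z^{-\gamma}|V-V'|^2]+\E\big[\One_{|X|>2R_1}\br z^\gamma\big]\le2D/\omega+C\Theta .
\]
Together with \eqref{eq:tail}, this yields \eqref{eq:speed}.
\end{proof}

\subsection{Uniform bound of the support}

\begin{Theorem}[Confinement]\label{thm:support}
Assume \eqref{cond:K} and \eqref{cond:phi}. Let $0\le\Eps\le1$ and $\|X_0\|,\|V_0\|\le R_0$. Then the solution of \eqref{eq:lag} is global, and
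\[
\|X(t)\|+\|V(t)\|\le R_*\qquad\text{for all }t\ge0,
\]
where $R_*$ depends only on $p,a,A,w,\phi_+$ and $R_0$.
\end{Theorem}

\begin{proof}
Consider the particle energy $h=\frac\Eps2|V|^2+U(t,X)$, and fix $c_0>0$ with $h\ge c_0|X|^p$. For large $k$, let $t_k$ be the first time at which $\|h\|=c_02^{kp}$. We claim that there is a constant $k_1$ such that, if $k\ge k_1$ and $t_k$ exists,
\begin{equation}\label{eq:cost}
\int_{t_{k-1}}^{t_k}D\dt\ge c\,2^kw(2^{k+1}).
\end{equation}
The right-hand sides have a divergent sum, while the total dissipation is bounded by \eqref{eq:apriori}. So \eqref{eq:cost} bounds the indices $k$ for which $t_k$ exists. Then $\|X\|$ is bounded, and Proposition \ref{prop:wp} completes the proof.

\step{Step 1.} Put $R=2^k$ and $\omega=w(2R)\le1/R$. On $[t_{k-1},t_k]$ we have $\|X\|\le R$. Let
\[
\lambda=\delta\omega R^{-\gamma},\qquad\mathcal L=h+\lambda\Eps X\cdot V,
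\]
where $\delta\le1/12$ is a small constant chosen below. Then
\begin{equation}\label{eq:lambda}
\Phi\ge\omega(3R)^{-\gamma}\ge4\lambda,\qquad\lambda|X|^2\le\delta\br X^p,\qquad|\mathcal L-h|\le CR^{p/2}.
\end{equation}
Along each trajectory,
\[
\dot{\mathcal L}=(j-\Phi V)\cdot(V+\lambda X)+\lambda\Eps|V|^2-\lambda X\cdot F-\E'[\nabla K(z)\cdot V'].
\]
Since $|j|^2\le\Phi\phi_+\E|V|^2$, Young's inequality gives
\[
(j-\Phi V)\cdot(V+\lambda X)\le-\tfrac12\Phi|V|^2+2\phi_+\lambda^2|X|^2+2\phi_+\E|V|^2 .
\]
We use \eqref{eq:U}, \eqref{eq:lambda}, the bound $|\nabla K(z)|\le CR^{p-1}$ and the first claim of Proposition \ref{prop:speed}. For $\delta$ small enough we obtain
\begin{equation}\label{eq:Ldot}
\dot{\mathcal L}\le-c\lambda h+C\lambda+CR^{p-1}\Big(\frac D\omega+\E|V|\Big).
\end{equation}

\step{Step 2.} Choose a label with $h(t_k)\ge\frac34c_0R^p$. Its energy at time $t_{k-1}$ is at most $\frac12c_0R^p$. Hence there is an interval $J=[s,t_k]\subset[t_{k-1},t_k]$ on which $h\ge\frac12c_0R^p$, with equality at time $s$. For $k$ large, \eqref{eq:lambda} shows that $\mathcal L(t_k)-\mathcal L(s)\ge cR^p$, and the term $C\lambda$ in \eqref{eq:Ldot} is absorbed by $-c\lambda h$ on $J$.

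We integrate \eqref{eq:Ldot} over $J$, divide by $R^{p-1}$, and use $\lambda R\ge\delta\omega$ and \eqref{eq:speed}. With $\Delta=\int_JD\dt$,
\[
R+\omega|J|\le C\Big(1+\frac\Delta\omega+\sqrt{|J|\Delta}\Big)\le\omega|J|+C\Big(1+\frac\Delta\omega\Big).
\]
The length of $J$ cancels. For $k$ large we conclude that $\Delta\ge cR\omega$, which is \eqref{eq:cost}.
\end{proof}

\subsection{Large time behaviour}

\begin{Theorem}[Flocking for confining potentials]\label{thm:flock}
Under the assumptions of Theorem \ref{thm:support}, the following hold.
\begin{itemize}
\item[(a)] $\int_0^\infty\E(|V|^2+|F|^2)\dt\le C$, where $C$ may also depend on the Lipschitz constant of $\nabla K$ on $\{|x|\le2R_*\}$, but not on $\Eps$ or $N$.
\item[(b)] As $t\to\infty$, $\E|V|^n\to0$ for every $n\ge1$, and $V\to0$ for almost every label. Every label satisfies $\int_t^{t+T}|V|^2\le C(1+\sqrt T)$ for all $t,T\ge0$.
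\item[(c)] Every weak limit point of $f(t)$ as $t\to\infty$ is of the form $\rho_\infty(x)\delta(v)$, where $\rho_\infty$ is compactly supported and $\nabla K*\rho_\infty=0$ on $\operatorname{supp}\rho_\infty$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:support}, $\phi\ge c$ on the support, so $\E|V|^2\le CD$. Moreover $|\dot F|\le C(|V|+\E|V|)$. Therefore
\[
\Eps\ddt\E[F\cdot V]=\Eps\,\E[\dot F\cdot V]+\E[F\cdot(j-\Phi V)]-\E|F|^2\le CD-\tfrac12\E|F|^2,
\]
which proves (a).

The functions $V$ and $F$ are bounded and Lipschitz in time, and an integrable Lipschitz function on $[0,\infty)$ tends to zero. Thus $\E|V|^2\to0$ and $\E|F|^2\to0$. By Fubini's theorem the same argument applies to $|V|^2$ for almost every label. For every label,
\[
\dot h=V\cdot(j-\Phi V)-\E'[\nabla K(z)\cdot V']\le-c|V|^2+C\sqrt D,
\]
and $h$ is bounded. This gives (b).

If $\rho(t_n)\to\rho_\infty$ weakly, then $\nabla K*\rho(t_n)\to\nabla K*\rho_\infty$ locally uniformly. Hence $\int|\nabla K*\rho_\infty|^2\,{\rm d}\rho_\infty=\lim\E|F(t_n)|^2=0$, which proves (c).
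\end{proof}

\section{Flocking for decaying potentials}\label{sect:decaying}

We now fix $\Eps>0$ and assume, for some $0<q\le1$,
\begin{equation}\label{cond:decay}
|K(x)|+\br x|\nabla K(x)|\le A\br x^{-q},\qquad c\br r^{-\beta}\le\phi(r)\le C\br r^{-\beta},\qquad0\le\beta<\tfrac45 .
\end{equation}
In particular $|\nabla K(z)|\le C\phi(|z|)$. Solutions are global, and \eqref{eq:energy} gives
\begin{equation}\label{eq:basic}
\E|V|^2\le C,\qquad\int_0^\infty D\dt\le C,\qquad|\dot P|\le C\sqrt D .
\end{equation}
In this section constants may depend on $\Eps$, $d$ and the data, but not on time or on the parameters $\ell,\mu,\Lambda$ introduced below.

The total energy converges, so we need to exclude large exchanges between kinetic and potential energy at late times. The bound on $\dot P$ is not enough, since $\sqrt D$ need not be integrable. We replace $P$ by the internal energy of those boxes of size $\ell$ that carry more mass than $\mu$. Up to small errors, this quantity varies at the rate $D$.

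\subsection{Internal energy at a given scale}

Let $\ell\ge1$, $0<\mu\le1$ and $\Lambda\ge2$. Fix $\zeta\in C_c^\infty(\R^d)$ with $\zeta\ge0$ and $\sum_{b\in\mathbb Z^d}\zeta(x-b)^2=1$. Define
\[
\zeta_b=\zeta(X/\ell-b),\quad\theta_b=\zeta_b^2,\quad m_b=\E\theta_b,\quad g_b=\frac{m_b}{m_b+\mu},\quad G=\sum_bg_b\theta_b .
\]
The supports have bounded overlap. With $\sigma=\min\{1,|z|/\ell\}$, it follows that
\begin{equation}\label{eq:partition}
\sum_b|\zeta_b-\zeta_b'|\le C\sigma,\qquad\sum_b|\dot\theta_b|\le C|V|/\ell,\qquad\sum_b|\dot m_b|\le C/\ell .
\end{equation}
Fix a smooth compactly supported map $\mathcal T:\R^d\to\R^d$ equal to the identity on the unit ball. The truncated velocity $Z=\Lambda\mathcal T(V/\Lambda)$ satisfies $|Z|\le C\min\{|V|,\Lambda\}$ and $|Z-Z'|\le C|V-V'|$. We set
\begin{equation}\label{def:I}
I=\sum_b\frac{\Eps\,\E[\theta_b\theta_b'|Z-Z'|^2]}{4(m_b+\mu)}+\frac12\E[G\,K(z)].
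\end{equation}

We shall twice use the following bound on pairs that contain a fast individual:
\begin{equation}\label{eq:fast}
N_\Lambda:=\E\big[\phi\,|V-V'|\,\One_{\max\{|V|,|V'|\}>\Lambda}\big]\le2D+C\Lambda^{-4}.
\end{equation}
Indeed, the pairs with $|V-V'|\ge1$ contribute at most $2D$. For the remaining pairs {\em both} speeds exceed $\Lambda/2$. By independence and \eqref{eq:basic}, this event has probability at most $C\Lambda^{-4}$.

\begin{Proposition}\label{prop:I}
At all times,
\begin{align}
|I-P|&\le C\Big(\frac{\ell^\beta}\mu D+\mu+\ell^{-q}\Big),\label{eq:IP}\\
|\dot I|&\le C\Big(D+\Lambda^{-4}+\frac\Lambda{\mu\ell}\Big).\label{eq:Idot}
\end{align}
\end{Proposition}

\begin{proof}
The sum $\sum_b\theta_b\theta_b'$ is at most one and vanishes unless $|z|\le C\ell$. So the first term of \eqref{def:I} is at most $C\ell^\beta D/\mu$. Next, $1-G=\sum_b\theta_b\mu/(m_b+\mu)$ and $\theta_b\le\zeta_b\zeta_b'+|\zeta_b-\zeta_b'|$. Since $(\E\zeta_b)^2\le m_b\PP(\zeta_b>0)$ and $|K(z)|\sigma\le A\ell^{-q}$,
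\[
\E[(1-G)|K(z)|]\le A\sum_b\frac{\mu(\E\zeta_b)^2}{m_b+\mu}+C\ell^{-q}\le C(\mu+\ell^{-q}).
\]
This proves \eqref{eq:IP}.

In the sums below we omit the indices with $m_b=0$. Let
\[
c_b=\frac{\E[\theta_bZ]}{m_b},\qquad Y=\sum_bg_b\theta_b(Z-c_b),\qquad W=\nabla\mathcal T(V/\Lambda)^{\!\top}Y .
\]
Differentiating the factors $Z,Z'$ in \eqref{def:I} produces $\Eps\,\E[Y\cdot\dot Z]=\Eps\,\E[W\cdot\dot V]$. By \eqref{eq:sym}, $\dot I=\mathcal R_1+\mathcal R_2+\mathcal R_3$. Here $\mathcal R_1$ collects the terms in which the derivative falls on $\theta_b$, $\theta_b'$ or $m_b$, and
\[
\mathcal R_2=-\tfrac12\E[\phi\,(V-V')\cdot(W-W')],\qquad
\mathcal R_3=\tfrac12\E\Big[\nabla K(z)\cdot\Big(\tfrac{G+G'}2(V-V')-(W-W')\Big)\Big].
\]
To estimate them we write
\begin{equation}\label{eq:S}
Y-Y'=G(Z-Z')+S,\qquad S=\sum_bg_b(\theta_b-\theta_b')(Z'-c_b).
\end{equation}
We have $|Y|\le C\Lambda$, and $v\mapsto\nabla\mathcal T(v/\Lambda)$ has Lipschitz constant $C/\Lambda$. Hence
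\begin{equation}\label{eq:W}
|W-W'|\le C(|V-V'|+|S|),\qquad|S|\le C\Lambda\sigma .
\end{equation}

\step{Estimate of $\mathcal R_1$:} We use $|Z-Z'|^2\le C\Lambda(|V|+|V'|)$ and \eqref{eq:partition}. The derivatives of $\theta_b,\theta_b'$ in the first term of \eqref{def:I} then contribute at most $C\Lambda\E|V|^2/(\mu\ell)$. Since $\E[\theta_b\theta_b'|Z-Z'|^2]\le Cm_b$, the derivatives of the denominators contribute at most $C/(\mu\ell)$. Finally $K$ is bounded and $|\dot g_b|\le|\dot m_b|/\mu$, so the second term contributes at most $C/(\mu\ell)$. Thus $|\mathcal R_1|\le C\Lambda/(\mu\ell)$.

\step{Estimate of $\mathcal R_2$:} We show that $\E[\phi|S|^2]\le CD$, with a constant independent of $\mu$. By \eqref{eq:W}, this gives $|\mathcal R_2|\le CD$. The Cauchy--Schwarz inequality and \eqref{eq:partition} yield
\[
|S|^2\le C\sigma^2\sum_b(\theta_b+\theta_b')|Z'-c_b|^2
\le C\sigma^2\Big(|Z-Z'|^2+\sum_b\theta_b|Z'-c_b|^2+\sum_b\theta_b'|Z-c_b|^2\Big).
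\]
Let $\phi_\ell(z)=(\ell+|z|)^{-\beta}$. By \eqref{cond:decay}, $\phi\sigma^2\le C\phi_\ell\le C\phi$. By symmetry, it remains to bound $\sum_b\E[\phi_\ell(z)\theta_b|Z'-c_b|^2]$.

With a third independent label, Jensen's inequality gives $|Z'-c_b|^2\le m_b^{-1}\E''[\theta_b''|Z'-Z''|^2]$. If $\theta_b\theta_b''\ne0$, then $|X-X''|\le C\ell$, and so $\phi_\ell(X-X')\le C\phi_\ell(X''-X')$. After this replacement the first label appears only through $\theta_b$, whose average cancels $m_b^{-1}$. Therefore
\[
\sum_b\E[\phi_\ell(z)\theta_b|Z'-c_b|^2]\le C\sum_b\E[\theta_b''\,\phi_\ell(X''-X')|Z'-Z''|^2]\le CD .
\]

\step{Estimate of $\mathcal R_3$:} If $|V|,|V'|\le\Lambda$, then $Z=V$ and $W=Y$ at both labels. By \eqref{eq:S}, the vector that multiplies $\nabla K$ in $\mathcal R_3$ equals $\frac12(G'-G)(V-V')-S$, which is $O(\Lambda\sigma)$. For the other pairs it is $O(|V-V'|+\Lambda\sigma)$, by \eqref{eq:W}. Since $|\nabla K(z)|\sigma\le A/\ell$ and $|\nabla K|\le C\phi$, we obtain $|\mathcal R_3|\le C(\Lambda/\ell+N_\Lambda)$. With \eqref{eq:fast}, this proves \eqref{eq:Idot}.
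\end{proof}

\subsection{Convergence of the kinetic energy}

\begin{Theorem}[Flocking for decaying potentials]\label{thm:decay}
Assume \eqref{cond:decay} and let $\Eps>0$. Then every solution of \eqref{eq:lag} with bounded data satisfies $\E|V(t)|^2\to0$ as $t\to\infty$. In particular, for every compactly supported solution of \eqref{eq:kinetic} with mean velocity $\bar v$,
\[
\lim_{t\to\infty}\int|v-\bar v|^2f(t,{\rm d}x,{\rm d}v)=0 .
\]
\end{Theorem}

\begin{proof}
Since $\beta<4/5$, we can fix $\alpha\in(0,q]$ with $\beta(\frac54+3\alpha)+2\alpha\le1$. To a time scale $T\ge16$ we associate the parameters
\begin{equation}\label{eq:param}
\ell=T^{5/4+3\alpha},\qquad\mu=T^{-\alpha},\qquad\Lambda=T^{1/4+\alpha}.
\end{equation}
Each of the quantities $T\Lambda^{-4}$, $T\Lambda/(\mu\ell)$, $\ell^\beta/(\mu T)$, $\mu$ and $\ell^{-q}$ is then at most $T^{-\alpha}$.

\step{Step 1.} We compare the time $t$ with an earlier time $t^*$ at which the dissipation is small. Let $t$ be large, and let $n$ be the largest integer with $2^{n+1}\le t/2$. For $4\le k\le n$, use \eqref{eq:basic} to choose
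\[
t_k\in[t-2^{k+1},t-2^k]\qquad\text{with}\qquad D(t_k)\le C2^{-k}.
\]
Then $0\le t_k-t_{k+1}\le2^{k+2}$ for $k<n$. Take $T=2^k$ in \eqref{eq:param}. We apply \eqref{eq:IP} at the times $t_k$ and $t_{k+1}$, and \eqref{eq:Idot} between them:
\[
|P(t_k)-P(t_{k+1})|\le C\int_{t_{k+1}}^{t_k}D+C2^{-\alpha k}.
\]
The time intervals do not overlap, so these bounds can be summed. Put $t^*=t_n\in[t/2,t]$ and $\Delta(t)=\int_{t/2}^\infty D$. Fix $k_0\ge4$, sum over $k_0\le k<n$, and use $|\dot P|\le C\sqrt D$ on $[t_{k_0},t]$:
\[
|P(t)-P(t^*)|\le C\Big(\Delta(t)+2^{-\alpha k_0}+\sqrt{2^{k_0}\Delta(t)}\Big).
\]
Letting $t\to\infty$ and then $k_0\to\infty$, we find $P(t)-P(t^*)\to0$. The total energy converges, and therefore
\begin{equation}\label{eq:compare}
\E|V(t)|^2-\E|V(t^*)|^2\to0,\qquad D(t^*)\le C/t .
\end{equation}

\step{Step 2.} We show that fast individuals carry no energy in the limit. Take $T=t$ in \eqref{eq:param}, and let $\chi(v)=(|v|-\Lambda)_+^2$. This function is convex, and its gradient is $2$-Lipschitz and vanishes for $|v|\le\Lambda$. By \eqref{eq:sym} with $W=\nabla\chi(V)$, and by \eqref{eq:fast}, the time derivative of $\E\chi(V)$ is at most $CN_\Lambda\le C(D+\Lambda^{-4})$.

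Fix a time $s$. For $t$ large we have $\Lambda\ge\|V(s)\|$, and hence
\[
\E\chi(V(t^*))\le C\int_s^\infty D+Ct^{-\alpha}.
\]
Since $s$ is arbitrary, $\E\chi(V(t^*))\to0$ as $t\to\infty$.

\step{Step 3.} By \eqref{eq:basic}, $\E|X(t^*)|^2\le Ct^2$. At time $t^*$ we split the pairs according to whether $|z|\le\ell$, and use $|V|^2\le2\Lambda^2+2\chi(V)$ for the distant ones:
\[
2\E|V|^2=\E|V-V'|^2\le C\ell^\beta D(t^*)+C\Lambda^2t^2\ell^{-2}+8\E\chi(V).
\]
The first two terms are $O(t^{-\alpha})$, and the third tends to zero by Step 2. The theorem now follows from \eqref{eq:compare}.
\end{proof}

\begin{rmk}\rm
The exponent $4/5$ comes from the truncation of velocities. Over a time $T$, the errors in \eqref{eq:Idot} are small only if $\ell\gg T\Lambda\gg T^{5/4}$, while \eqref{eq:IP} requires $\ell^\beta\ll T$. We do not know whether the theorem holds for $4/5\le\beta\le1$.
\end{rmk}

\section{Counterexamples}\label{sect:examples}

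\subsection{Alignment is not uniform}

The potential below is that of Example 1 in \cite{FST16}. It satisfies \eqref{cond:K} with $p=4$, so Theorem \ref{thm:flock} applies.

\begin{Proposition}\label{prop:nonuniform}
Let $d=1$ and $K(x)=x^4/4-x^2/2$, and let $\phi$ satisfy \eqref{cond:phi} with $\gamma=1$. If $\operatorname{supp}\rho_0$ is a non-degenerate compact interval, then the solution of \eqref{eq:macro} satisfies
\[
\limsup_{t\to\infty}\ \max_{\operatorname{supp}\rho(t)}|u(t,\cdot)|>0 .
\]
\end{Proposition}

\begin{proof}
The support of $\rho(t)$ is an interval of length $l(t)>0$. If $u\to0$ uniformly on it, then so does $\partial_xU$, by \eqref{eq:macro}. But $\partial_xU(t,\cdot)$ is a monic cubic, so $l(t)\to0$. Let $\Psi(r)=\int_0^rs\phi(s)\,{\rm d}s$. Taking $W=X$ in \eqref{eq:sym}, we get
\[
\ddt\E\Psi(|z|)=\E[z^2(1-z^2)]\ge0\qquad\text{whenever }l(t)\le1 .
\]
The positive quantity $\E\Psi(|z|)$ is thus eventually non-decreasing. This contradicts $l(t)\to0$.
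\end{proof}

\subsection{The first-order model need not flock}

At zero inertia, both the potential force and the alignment force inside an isolated cluster are proportional to its mass. A light cluster can therefore split at a speed of order one while releasing very little energy. We arrange for this to happen infinitely often, in all clusters at once.

\begin{Theorem}[Failure of flocking at zero inertia]\label{thm:noflock}
Let $d=1$, $0<q<\beta\le1$, and
\[
K(x)=(1+x^2)^{-q/2},\qquad\phi(r)=(1+r^2)^{-\beta/2}.
\]
There is a compactly supported probability measure $\rho_0$ for which the solution of \eqref{eq:macro} satisfies
$\limsup_{t\to\infty}\int|u|\,{\rm d}\rho(t)>0$.
\end{Theorem}

These $K$ and $\phi$ satisfy all the hypotheses of \cite{FST16}. They satisfy \eqref{cond:decay} when $\beta<4/5$, and the choice $\beta=1$ is the influence function used in the simulations of \cite{FST16}.

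\begin{proof}
Put $g=-K'$. This function is odd, positive on $(0,\infty)$, and satisfies $g'(0)=q$ and $|g(x)|\le\phi(|x|)$. For $N$ atoms of equal mass at points $x_i$, with velocities $u_i$, the equation reads
\begin{equation}\label{eq:atoms}
\sum_j\phi_{ij}(u_i-u_j)=\sum_jg_{ij},\qquad\phi_{ij}=\phi(|x_i-x_j|),\quad g_{ij}=g(x_i-x_j).
\end{equation}
Summing over a set $\mathcal S$ of indices, or subtracting two of the equations, gives respectively
\begin{gather}
\sum_{i\in\mathcal S,\,j\notin\mathcal S}\phi_{ij}(u_i-u_j)=\sum_{i\in\mathcal S,\,j\notin\mathcal S}g_{ij},\label{eq:cut}\\
\Big(\sum_j\phi_{ij}\Big)(u_i-u_k)+\sum_j(\phi_{ij}-\phi_{kj})(u_k-u_j)=\sum_j(g_{ij}-g_{kj}).\label{eq:diff}
\end{gather}
Order the velocities and take for $\mathcal S$ the atoms with the $m$ largest ones, $1\le m<N$. Then \eqref{eq:cut} shows that consecutive velocities differ by at most one. Hence $|u_i-u_j|\le N$.

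\step{Step 1.} {\em Distinct atoms separate.} Consider the gap between two neighbouring atoms, and take for $\mathcal S$ the atoms to its right. By \eqref{eq:cut}, $g(\text{gap})\le C_N\sqrt D$. Gaps are Lipschitz in time and $D$ is integrable, so each gap tends either to $0$ or to $\infty$.

Suppose some gap tends to $0$. Take a maximal block of consecutive atoms whose diameter $l=x_i-x_k>0$ tends to $0$. In \eqref{eq:diff} we have $\phi_{ij}-\phi_{kj}=o(l)$ for all $j$. Also $g_{ij}-g_{kj}$ equals $(q+o(1))l$ for $j$ in the block and $o(l)$ for the other $j$. So $\dot l>0$ for large $t$, a contradiction. All gaps therefore tend to $\infty$.

\step{Step 2.} {\em Distant pairs expand and stay distant.} Consider $2N$ atoms grouped into $N$ pairs of widths $l_1,\dots,l_N\in[0,2]$. Let $\varrho$ be the least distance between atoms of different pairs. For a pair of width $l$, \eqref{eq:diff} becomes
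\[
(2\phi(l)+o(1))\,\dot l=2g(l)+o(1)\,l\qquad\text{as }\varrho\to\infty,\ N\text{ fixed}.
\]
Thus there are $c_1,c_2>0$, depending only on $q$ and $\beta$, and $L_0=L_0(N)$, such that
\begin{equation}\label{eq:grow}
c_1l_m\le\dot l_m\le c_2l_m\qquad\text{for all $m$, whenever }\varrho\ge L_0 .
\end{equation}

Let $\sum^*$ denote the sum over $(i,j)$ belonging to different pairs, and put $Q=\sum^*K(x_i-x_j)$. Let $\bar u_i$ be the mean velocity of the pair containing $i$. Set $a_{ij}=u_i-u_j$ and $e_{ij}=a_{ij}-(\bar u_i-\bar u_j)$. Multiplying \eqref{eq:atoms} by $\bar u_i$ and summing, we get $\sum^*\phi_{ij}a_{ij}(a_{ij}-e_{ij})=\sum^*g_{ij}(a_{ij}-e_{ij})$. Hence
\[
\dot Q=-{\sum}^*g_{ij}a_{ij}=-{\sum}^*\phi_{ij}a_{ij}(a_{ij}-e_{ij})-{\sum}^*g_{ij}e_{ij}\le{\sum}^*\phi_{ij}\big(\tfrac14e_{ij}^2+|e_{ij}|\big).
\]
Suppose $\varrho\ge L\ge L_0$. By \eqref{eq:grow}, the right-hand side is at most $C_N\phi(L)\sum_m\dot l_m$. So $Q$ increases by at most $2NC_N\phi(L)$ while the widths stay in $[0,2]$.

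Since $q<\beta$, we can fix $L=L(N)\ge L_0$ with $2NC_N\phi(L)<K(L)/2$. Note that $K(\varrho)\le Q$. Consequently, if $Q<K(L)/2$ at some time, then $\varrho>L$ and \eqref{eq:grow} hold from that time until one of the widths reaches $2$.

\step{Step 3.} {\em The pairs can be synchronized.} Take a solution with $N$ distinct atoms and any $T>0$. Regard each atom as a pair of width zero. By Step 1 there is $T_0>T$ with $Q(T_0)<K(L)/2$. At time $T_0$, open the pairs symmetrically to widths $\xi=(\xi_1,\dots,\xi_N)$ in the simplex $\Sigma=\{\xi_m\ge0,\ \sum_m\xi_m=\delta\}$. Solve forwards and backwards in time. For small $\delta$ we still have $Q(T_0)<K(L)/2$, and the new positions and velocities are as close as we wish to the old ones on $[0,T]$.

By Step 2, $\max_ml_m$ increases strictly after $T_0$ until it reaches $2$. It equals $1$ at a time $\tau(\xi)$ that depends continuously on $\xi$. The sets $\Sigma_m=\{\xi\in\Sigma:\ l_m(\tau(\xi))=1\}$ are closed. Zero widths remain zero, so the face of $\Sigma$ spanned by any set of vertices is covered by the $\Sigma_m$ with the same indices. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM29} states that closed sets with this covering property have a common point.

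At such a point all the widths equal $1$ at the same time $\tau>T$. In particular the $2N$ atoms are distinct, and \eqref{eq:grow} gives $\E|V(\tau)|\ge c_1/2$.

\step{Step 4.} Label the atoms by the dyadic subintervals of $\Omega=[0,1)$. Start from two distinct atoms, with $\tau_1=0$, and apply Step 3 repeatedly with $T=\tau_n+1$. We obtain solutions $(X^n,V^n)$ with $2^n$ atoms and times $\tau_n\to\infty$ such that $\E|V^n(\tau_n)|\ge c_1/2$ for $n\ge2$, and
\[
\sup_{t\le\tau_n+1}\big(\|X^{n+1}-X^n\|+\|V^{n+1}-V^n\|\big)\le2^{-n-3}c_1 .
\]
These solutions converge, locally uniformly in time, to a solution of \eqref{eq:lag} with $\Eps=0$ and bounded data. It satisfies $\E|V(\tau_n)|\ge c_1/4$ for all $n\ge2$.
\end{proof}

\subsection{Sharpness of the slow decay condition}

\begin{Proposition}\label{prop:sharp}
Let $d\ge4$ and $\Eps=1$. Suppose that $\phi$ is smooth on $(0,\infty)$, and that $r\phi(r)\le k(r)$ for large $r$, where $k$ is non-increasing and integrable. Then there are $a,A,R_0$ with the following property. For every $R$ there exist a smooth even potential satisfying \eqref{cond:K} with $p=2$, and a solution of \eqref{eq:particles} with data bounded by $R_0$, whose diameter exceeds $R$ at some time.
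\end{Proposition}

\begin{proof}
By a one-sided mollification we may assume that $k$ is smooth and that $k',k''\to0$ at infinity. We work in $\mathbb C\times\mathbb C\subset\R^d$. We prescribe the motion of two atoms of mass $\frac12$ at $\pm y(t)$ and of a massless atom at $x(t)$, where
\[
x=(\varrho e^{it},0),\qquad y=(0,\sigma e^{i\vartheta}).
\]
We then look for a potential of the form $K=\frac12|\cdot|^2+K_1$.

\step{Step 1.} Let $\dot\varrho=k(\varrho)$ with $\varrho(0)$ large; then $\varrho\to\infty$. Put $\nu=50k(\varrho)$, so that $\int_0^\infty\nu^2\dt=2500\int_{\varrho(0)}^\infty k$ is small. Define $\sigma$ by $\sigma(0)=1$ and
\[
\sigma\dot\sigma=-\phi(2\sigma)\nu^2-\nu\dot\nu=-\big(\phi(2\sigma)+k'(\varrho)\big)\nu^2 .
\]
For $\varrho(0)$ large, $\sigma$ decreases strictly, stays in $[\frac12,1]$, and satisfies $|\dot\sigma|\le\nu/2$. Define $\vartheta$ by $\sigma\dot\vartheta=(\nu^2-\dot\sigma^2)^{1/2}$. Then $|\dot y|=\nu$, and $\ddot y$ is bounded.

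Let $r=|x\pm y|\ge\varrho$, and set
\[
g_0=-2(\ddot y+\phi(2\sigma)\dot y+y),\qquad g=-(\ddot x+x+\phi(r)\dot x),\qquad g_\pm=g\pm(g\cdot\dot x)\,\dot y/\nu^2 .
\]
The equations of motion hold if $\nabla K_1(2y)=g_0$ and $\nabla K_1(x\mp y)=g_\pm$. The equation for $\sigma$ says that $g_0\cdot\dot y=0$. Since $g$ and $\dot x$ are orthogonal to $\dot y$, we also have $g_\pm\cdot(\dot x\mp\dot y)=0$. Thus each prescribed gradient is normal to its curve.

The vector $g_0$ is bounded. Moreover $|g|=|\ddot\varrho+2i\dot\varrho+\phi(r)(\dot\varrho+i\varrho)|\le5k(\varrho)$ and $|\dot x|\le2\varrho$. Hence $|g_\pm|\le5k(\varrho)+\varrho/5\le\varrho/4$.

\step{Step 2.} Fix $T$ with $\varrho(T)>2R$. The six arcs traced by $\pm2y$, $\pm(x-y)$ and $\pm(x+y)$ over $[0,T]$ are embedded and disjoint, because $\varrho$ and $\sigma$ are strictly monotone. Take a cutoff $\chi$ with $0\le\chi\le1$, $\chi=1$ near $0$ and $|s\chi'(s)|\le\frac12$. Let $\Gamma$ be one of the arcs $2y$, $x\mp y$, slightly prolonged, and let $g_\Gamma$ be its prescribed gradient. In a thin tube around it define
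\[
K_1(\Gamma(t)+n)=(g_\Gamma(t)\cdot n)\,\chi(|n|/\delta),\qquad n\perp\dot\Gamma(t),
\]
with a cutoff in $t$ outside $[0,T]$. Extend $K_1$ evenly, and by zero elsewhere.

The function $K_1$ is smooth and has the prescribed gradients on the arcs. In each tube, $|\nabla K_1|\le\frac32|g_\Gamma|+O(\delta)$. For $\delta$ small we get $|\nabla K_1(\xi)|\le\frac12|\xi|+C\One_{|\xi|\le3}$, with $C$ independent of $T$. So \eqref{cond:K} holds with constants independent of $R$.

Finally, consider \eqref{eq:particles} with $N=2m+1$. Give $m$ particles the initial position and velocity of each heavy atom, and give one particle those of $x$. This is a three-body system with masses $m/N$, $m/N$ and $1/N$. As $m\to\infty$, it converges on $[0,T]$ to the motion prescribed above, so its diameter exceeds $R$ at time $T$.
\end{proof}

\begin{rmk}\rm
Let $p=2$ and $d\ge4$, and let $\phi$ be smooth with $\br r\phi(r)$ eventually non-increasing. By Theorem \ref{thm:support} and Proposition \ref{prop:sharp}, a bound on the support that is uniform over the class \eqref{cond:K} holds if and only if $\int^\infty r\phi(r)\dr=\infty$. The potentials constructed above have large Hessians. Whether a bound on $\nabla^2K$ permits faster decay of $\phi$ remains open.
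\end{rmk}

\end{document}
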